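\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gt}{\tilde\gamma}
\newcommand{\BB}{\mathcal{B}_\theta}

\begin{document}
\title[A short derivation of the chiral bag coefficients]
{A short derivation of the heat kernel coefficients for chiral bag
boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an operator $P$ of Dirac type with chiral bag boundary conditions,
Esposito, Gilkey and Kirsten found the boundary parts of the
coefficients $a_1$ and $a_2$ of the smeared trace of $e^{-tP^2}$. We
obtain them, in every even dimension, from one Gaussian calculation on a
flat slab and one first-order variation. Neither the spectrum of the
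ball nor any $\zeta$- or $\eta$-function is needed. We also correct a
sign that is tied to the direction of the normal.
\end{abstract}
\maketitle

\section{Introduction}

Chiral bag boundary conditions form a one-parameter family of local
conditions for Dirac operators in even dimensions. Three strands of
earlier work bear on this paper.

\medskip\noindent
(i) In gauge theory these conditions break chiral symmetry without a
mass term \cite{HB,WD}. Heat kernel coefficients then describe the
anomalies and the one-loop divergences.

\medskip\noindent
(ii) Two geometries have been solved explicitly. Esposito and Kirsten
\cite{EK} treated the Euclidean ball. Beneventano, Gilkey, Kirsten and
Santangelo \cite{BGKS} proved strong ellipticity, and found the heat
kernel of a cylinder by splitting the problem into a Dirichlet part and
a Robin part.

\medskip\noindent
(iii) Esposito, Gilkey and Kirsten \cite{EGK} combined both examples
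with functorial identities to determine $a_1$ and $a_2$ on a general
manifold. Their curvature term is imported from the ball, and so rests
on contour integrals, uniform asymptotics of Bessel functions and Barnes
zeta functions. Their potential terms are residues of eta functions.
Related work treats the dependence on the parameter \cite{GK}, the trace
of $fPe^{-tP^2}$ \cite{KKSW}, and the anomalies of flat
four-dimensional manifolds with totally geodesic boundary \cite{IKV}.

\medskip
We show that the whole result of \cite{EGK} follows from the free Dirac
operator near a flat boundary.

Let $M$ be a compact oriented Riemannian manifold of even dimension $m$
with smooth boundary. Let $V$ be a Hermitian bundle of rank $d$ with a
skew-adjoint Clifford multiplication,
$\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$, and a unitary
connection with $\nabla\gamma=0$. For an arbitrary smooth endomorphism
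$\psi$ put
\[
P=\gamma_j\nabla_j+\psi,\qquad \gt=i^{m/2}\gamma_1\cdots\gamma_m .
\]
Indices refer to an oriented orthonormal frame $e_j$. The matrix $\gt$
is a Hermitian involution that anticommutes with each $\gamma_j$. On
$\partial M$ we take $e_m$ to be the \emph{inward} normal, let $a,b$ run
from $1$ to $m-1$, and set $L_{ab}=(\nabla_{e_a}e_b,e_m)$. For real
$\theta$, the boundary condition $\BB$ for $P^2$ is
\begin{equation}\label{bc}
\Pi_-\varphi|_{\partial M}=\Pi_-P\varphi|_{\partial M}=0,\qquad
\Pi_-=\tfrac12\bigl(1+e^{\theta\gt}\gt\gamma_m\bigr).
\end{equation}
For a smooth scalar function $f$ there is an expansion, as $t\to0^+$,
\[
\Tr_{L^2}\bigl(fe^{-tP^2}\bigr)\sim
\sum_{n\ge0}t^{(n-m)/2}a_n(f,P^2,\BB),\qquad
a_n=a_n^M+a_n^{\partial M}.
\]
The interior and boundary parts are specified in (F2) below. Put
\begin{gather*}
F_k=\int_0^1\frac{dv}{\bigl(1-(1-v^2)\tanh^2\theta\bigr)^{k/2}}
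={}_2F_1\bigl(1,\tfrac k2;\tfrac32;\tanh^2\theta\bigr),\\
\kappa=(m-1)\frac{\sinh\theta}{\cosh^2\theta}\,F_{m+1}.
\end{gather*}
The hypergeometric form follows from the binomial series and
$\int_0^1(1-v^2)^n dv=n!/(\frac32)_n$. It serves only for comparison
with \cite{EGK}.

\begin{theorem}\label{main}
We have
\begin{align}
a_1^{\partial M}(f,P^2,\BB)&=(4\pi)^{-(m-1)/2}
 \int_{\partial M}\Tr_V(c_1f)\,dy,\label{a1}\\
a_2^{\partial M}(f,P^2,\BB)&=(4\pi)^{-m/2}\int_{\partial M}
 \Tr_V\bigl(c_2L_{aa}f+f\psi C+c_7f_{;m}\bigr)\,dy,\label{a2}
\end{align}
where $C=c_3\gt\gamma_m+c_4\gamma_m+c_5\gt+c_6$ and
\begin{gather*}
c_1=\tfrac14\bigl(\cosh^{m-1}\theta-1\bigr),\qquad
c_2=\frac1{2(m-1)}\Bigl\{\frac{2m-5}3+(2-m)F_{m-1}\Bigr\},\\
c_3=\frac{\kappa-\sinh\theta}{\cosh\theta},\qquad c_4=0,\qquad
c_5=-\frac{1+\kappa\sinh\theta}{\cosh\theta},\qquad c_6=-\kappa,\\
c_7=\tfrac12(F_{m-1}-1).
\end{gather*}
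\end{theorem}

These are the multipliers of \cite{EGK}, except that $c_3,c_5,c_6$ are
printed there with the opposite sign. The printed values are the correct
ones when $\gamma_m$ denotes multiplication by the outward normal.
Remark \ref{sign} deduces that version from Theorem \ref{main}, and
Remark \ref{check} confirms the sign independently.

The proof uses the following general facts, on which \cite{EGK} relies
as well. None of them gives the value of a boundary multiplier.

\medskip\noindent
(F1) The problem $(P^2,\BB)$ is strongly elliptic; this is a condition
on leading symbols only. For $\psi=0$, and hence for Hermitian $\psi$,
the operator $P$ is self-adjoint on the $H^1$ sections with
$\Pi_-\varphi|_{\partial M}=0$. See \cite[Theorem 2.1]{BGKS}.

\medskip\noindent
(F2) Consequently $\Tr_{L^2}(Qe^{-tP^2})$ has a complete expansion in
powers of $t^{1/2}$ for each differential operator $Q$. In a smooth
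family the expansion is locally uniform and its coefficients are smooth.
For $Q=f$,
\[
a_n^M=\int_M f\alpha_n\,dx,\qquad
a_n^{\partial M}=\sum_{\nu<n}\int_{\partial M}
(\nabla_m^\nu f)\,\alpha_{n,\nu}\,dy .
\]
The densities are invariantly defined. In boundary normal coordinates
and any trivialization, $\alpha_{n,\nu}$ is a universal polynomial in
the jets of the coefficients of $P$ and $\Pi_-$, with coefficients
depending on the leading symbols. It is homogeneous of weight $n-1-\nu$,
where each derivative and the zeroth-order coefficient of $P$ have
weight one. Finally, $\alpha_2=(4\pi)^{-m/2}\Tr_V(E+\tau/6)$, where
$\tau$ is the scalar curvature and $P^2=-(\hat\nabla_j\hat\nabla_j+E)$
defines a connection $\hat\nabla$ and an endomorphism $E$. See
\cite{Se,Gr,GS,G95}.

\medskip\noindent
(F3) The spin Dirac operator $D$ has $E=-\tau/4$. If the metric is
multiplied by $e^{2u}$, then $D$ becomes $e^{-(m+1)u/2}De^{(m-1)u/2}$.
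See \cite[Chapter II, \S\S5 and 8]{LM}.

\medskip
The individual devices below have precedents. The Dirichlet--Robin
splitting is that of \cite{BGKS}, and its flat case was used in
\cite{IKV}. The image formula for a Robin kernel is classical \cite{CJ}.
The variations of the metric and of the potential come from
\cite{BG90,BG92} and appear in \cite{EGK}. There the conformal identity
yields $c_7$ from the value of $c_2$ on the ball. We use it in the other
direction, as was done for Robin conditions in \cite[Appendix A]{BFSV}.
What shortens the proof is that $c_7$ is visible at a flat boundary, and
that all the multipliers reduce to Gaussian averages of two moments of a
single function.

Section 2 gives the general form of the coefficients and the flat
calculation, which yields $c_1$ and $c_7$. Section 3 obtains $c_2$ and
the matrix $C$ by varying the flat problem. Section 4 contains closing
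comments.

\section{Determination of the multipliers $c_1$ and $c_7$}

We need only a weak statement of the general form, with no
classification of the invariants that contain $\psi$. Since $m$ is even,
all unitary Clifford modules of rank $d$ are isomorphic. We may
therefore use frames of $V$ in which $\gamma_1,\dots,\gamma_m$ are one
fixed set of matrices.

\begin{lemma}\label{form}
Equations \eqref{a1} and \eqref{a2} hold for some numbers $c_1,c_2,c_7$
and some matrix $C$ depending only on $\theta$, $m$ and $d$.
\end{lemma}

\begin{proof}
Fix $p\in\partial M$. As coordinates use normal coordinates of
$\partial M$ at $p$ and the distance to $\partial M$. The Christoffel
symbols at $p$ are then $0$ or $\pm L_{ab}$. Trivialize $TM$ and $V$ by
parallel transport along the coordinate rays from $p$. Clifford
multiplication is constant in these frames, and the connection form of
$V$ vanishes at $p$. Thus the leading coefficients of $P$ and the matrix
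$\Pi_-$ take fixed values at $p$, their first derivatives at $p$ are
universal linear functions of $L$, and the zeroth-order coefficient of
$P$ at $p$ is $\psi(p)$.

By (F2), $\alpha_{1,0}$ and $\alpha_{2,1}$ are constants, and
$\alpha_{2,0}$ is a linear function of $L$ plus a linear function of
$\psi$. The former is $SO(m-1)$-invariant, as one sees by taking
$\psi=0$, so it is a multiple of $L_{aa}$. The latter is the trace of
$\psi$ against a fixed matrix.
\end{proof}

Our one example is $P_0=\gamma_j\partial_j$ on the flat slab
$M_0=(\mathbb R/\mathbb Z)^{m-1}\times[0,3]$, with coordinates $(y,r)$
and with \eqref{bc} imposed at both ends. We work near $r=0$. Set
\begin{equation}\label{chi}
\chi=\frac{(\sinh\theta+\gamma_m)\gt}{\cosh\theta},\qquad
\Pi=\tfrac12(1+\chi).
\end{equation}
Then $\chi$ is a Hermitian involution that anticommutes with $\gamma_m$,
so $\Tr_V\Pi=d/2$. Direct multiplication gives
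\[
\Pi_-=\cosh\theta\;e^{\theta\gt}(1-\Pi),\qquad
\gamma_m\gt=\tanh\theta\;\gamma_m\chi+\frac{\chi}{\cosh\theta}.
\]
For $\xi\in(2\pi\mathbb Z)^{m-1}$ put
\[
B=i\gamma_m\gt\gamma_a\xi_a,\qquad h=B\tanh\theta .
\]
The matrix $B$ is Hermitian, commutes with $\gamma_m$ and $\gt$, and has
square $|\xi|^2$. On sections $e^{i\xi\cdot y}\varphi(r)$ we have
$P_0^2=-\partial_r^2+|\xi|^2$ and
\begin{equation}\label{P0}
P_0=\gamma_m\partial_r+\gamma_m\gt B
=\gamma_m(\partial_r+h\chi)+\frac{\chi B}{\cosh\theta}.
\end{equation}
As $(1-\Pi)\gamma_m=\gamma_m\Pi$, the conditions \eqref{bc} at $r=0$
become
\begin{equation}\label{DR}
(1-\Pi)\varphi=0,\qquad(\partial_r+h)\Pi\varphi=0 .
\end{equation}
We solve this problem by images. Define
\[
G(z)=\frac{e^{-z^2/4t}}{\sqrt{4\pi t}},\qquad
q(z)=2\int_0^\infty e^{uh}\,G(z+u)\,du .
\]
Both functions solve the one-dimensional heat equation, and integration
by parts gives
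\begin{equation}\label{ode}
q'+hq=-2G .
\end{equation}
We write $\equiv$ for equality up to $O(t^N)$ for every $N$.

\begin{lemma}\label{kernel}
Let $U(y,r,\bar y,\bar r;t)$ be the heat kernel of $(P_0^2,\BB)$, and
let
\[
K=\sum_\xi e^{i\xi\cdot(y-\bar y)-t|\xi|^2}K_\xi,\qquad
K_\xi=G(r-\bar r)-G(r+\bar r)-\Pi\,q'(r+\bar r).
\]
Then $U\equiv K$ and $P_0U\equiv P_0K$, uniformly for $r,\bar r\le1$.
\end{lemma}

\begin{proof}
For $z,u\ge0$ we have $G(z+u)\le e^{-z^2/4t}G(u)$, and hence
\begin{equation}\label{bound}
e^{-t|\xi|^2}\|q(z)\|\le2\,e^{-z^2/4t}\,e^{-t|\xi|^2/\cosh^2\theta}.
\end{equation}
By \eqref{ode}, the derivatives of $q$ obey the same bound up to factors
polynomial in $z$, $|\xi|$ and $1/t$. So $K$ is a smooth solution of the
heat equation. For $\bar r>0$ it has the correct initial value, because
only the free term $G(r-\bar r)$ survives as $t\to0$. At $r=0$ we have
$(1-\Pi)K_\xi=0$ and
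\[
(\partial_r+h)\Pi K_\xi=-\Pi\,(2G+q'+hq)'(\bar r)=0,
\]
so \eqref{DR} holds.

Let $\rho(r)$ be smooth, equal to $1$ on $[0,2]$ and zero near $3$. For
$\bar r\le1$, Duhamel's formula gives
\[
\rho K-U=\int_0^te^{-(t-s)P_0^2}R(s)\,ds,\qquad R=[P_0^2,\rho]K .
\]
Here $R$ vanishes near $\partial M_0$ and is supported in $r\ge2$, so
$R\equiv0$ together with all its derivatives. The semigroup is a
contraction in the graph norm of each power of $P_0$. Elliptic
regularity and Sobolev embedding therefore give $\rho K-U\equiv0$ in
$C^1$.
\end{proof}

From now on $f=f(r)$ is real and $\psi=\psi(r)$ is Hermitian. Both are
smooth and supported in $[0,1]$, and near $r=0$
\[
f=f_0+f_1r,\qquad \psi=\psi_0,
\]
where $f_0,f_1$ and $\psi_0$ are arbitrary constants.

\begin{lemma}\label{traces}
With $C_0=\gamma_m\chi-\kappa(1+\chi)$ we have
\begin{align}
\Tr_{L^2}\bigl(fe^{-tP_0^2}\bigr)&\equiv\frac d{(4\pi t)^{m/2}}
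 \Bigl\{\int_0^1\!f\,dr
 +\frac{\sqrt{4\pi t}}4(\cosh^{m-1}\theta-1)f_0\notag\\
&\hspace{3.6cm}+\frac t2(F_{m-1}-1)f_1\Bigr\},\label{T1}\\
\Tr_{L^2}\bigl(\psi P_0e^{-tP_0^2}\bigr)&\equiv
 -\frac{\Tr_V(\psi_0C_0)}{2(4\pi t)^{m/2}}.\label{T2}
\end{align}
In particular, $c_1$ and $c_7$ have the values stated in Theorem
\ref{main}.
\end{lemma}

\begin{proof}
We first compute $q(0)$ and $\int_0^\infty q$. By diagonalizing $h$ we
may treat it as a real number. Completing the square gives
$q(0)=e^{th^2}\bigl(1+2\int_0^{2th}G\bigr)$, and integrating \eqref{ode}
gives $h\int_0^\infty q=q(0)-1$. Thus, with $G_0=(4\pi t)^{-1/2}$ and
$I=\int_0^1e^{t(1-v^2)h^2}dv$,
\[
q(0)=e^{th^2}+4tG_0\,hI,\qquad
\int_0^\infty q=\frac{e^{th^2}-1}h+4tG_0\,I ,
\]
where the quotient is extended continuously to $h=0$.

Next we sum over $\xi$. Write
$\langle X\rangle=(4\pi t)^{(m-1)/2}\sum_\xi e^{-t|\xi|^2}X(\xi)$.
Terms odd in $\xi$ have average zero. Poisson summation gives, uniformly
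for $0\le b\le\tanh^2\theta$,
\[
\bigl\langle e^{tb|\xi|^2}\bigr\rangle\equiv(1-b)^{-\frac{m-1}2},\qquad
\bigl\langle t|\xi|^2e^{tb|\xi|^2}\bigr\rangle
\equiv\tfrac{m-1}2(1-b)^{-\frac{m+1}2}.
\]
Now $B$ and $h$ are odd in $\xi$, while $h^2=|\xi|^2\tanh^2\theta$ and
$Bh=|\xi|^2\tanh\theta$. Therefore
\begin{equation}\label{avg}
\begin{gathered}
\langle1\rangle\equiv1,\qquad
\langle q(0)\rangle\equiv\cosh^{m-1}\theta,\\
\Bigl\langle\int_0^\infty q\Bigr\rangle\equiv4tG_0F_{m-1},\qquad
\langle Bq(0)\rangle\equiv2G_0\,\kappa\cosh\theta .
\end{gathered}
\end{equation}

On the diagonal $\bar r=r$, equations \eqref{P0} and \eqref{ode} give
\begin{align*}
K_\xi&=G_0-G(2r)-\Pi\,q'(2r),\\
P_0K_\xi&=\gamma_m\chi\,G'(2r)-\frac{\Pi B\,q'(2r)}{\cosh\theta}
 +\gamma_m\gt B\,\bigl(G_0-G(2r)\bigr).
\end{align*}
The last term is odd in $\xi$ and drops out. In the other terms with
argument $2r$, Gaussian decay and \eqref{bound} allow us to replace $f$
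by $f_0+f_1r$ and $\psi$ by $\psi_0$, and to integrate over
$(0,\infty)$. This yields
\begin{align*}
\int_0^1f\langle K_\xi\rangle\,dr&\equiv G_0\int_0^1f\,dr
 +f_0\Bigl\langle\frac{\Pi\,q(0)}2-\frac14\Bigr\rangle
 +f_1\Bigl\langle\frac\Pi4\int_0^\infty q-\frac{tG_0}2\Bigr\rangle,\\
\int_0^1\psi\langle P_0K_\xi\rangle\,dr&\equiv
 \psi_0\Bigl\langle-\frac{G_0}2\gamma_m\chi
 +\frac{\Pi B\,q(0)}{2\cosh\theta}\Bigr\rangle .
\end{align*}
Insert \eqref{avg}, take the fibre trace and divide by
$(4\pi t)^{(m-1)/2}$. By Lemma \ref{kernel} the results are \eqref{T1}
and \eqref{T2}. Since the interior densities $\alpha_1$ and $\alpha_2$
of $P_0^2$ vanish, comparison of \eqref{T1} with Lemma \ref{form} gives
$c_1$ and $c_7$.
\end{proof}

\section{Relating the remaining multipliers to the flat problem}

The coefficient \eqref{a2} is linear in $L_{aa}$ and $\psi$, so it
suffices to turn these on to first order. Give $M_0$ the metric
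$e^{2\epsilon f}(dy^2+dr^2)$, and give $V$, a sum of copies of the
spinor bundle, the spin connection. By (F3), the operator of Dirac type
with potential $\epsilon\psi$ is
\[
P_\epsilon=e^{-(m+1)\epsilon f/2}P_0\,e^{(m-1)\epsilon f/2}
+\epsilon\psi .
\]
The matrices $\gamma_m$, $\gt$ and $\Pi_-$ do not depend on $\epsilon$.
We compute
\[
\Delta=(4\pi)^{m/2}\,\frac{\partial}{\partial\epsilon}
\Big|_{\epsilon=0}a_2(1,P_\epsilon^2,\BB)
\]
first from the spectrum and then from the local formula.

\begin{lemma}\label{spectral}
We have $\Delta=(m-2)\,c_7f_1d+\Tr_V(\psi_0C_0)$.
\end{lemma}

\begin{proof}
Multiplication by $e^{m\epsilon f/2}$ is a unitary map onto the $L^2$
space of the flat metric. It carries $P_\epsilon$ to
$e^{-\epsilon f/2}P_0e^{-\epsilon f/2}+\epsilon\psi$. By (F1), this is
an analytic self-adjoint family with fixed domain and compact resolvent.
Its eigenvalues $\lambda_j$ and an orthonormal eigenbasis $\varphi_j$
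can thus be chosen analytic in $\epsilon$
\cite[Theorem VII.3.9]{Ka}, and
\[
\partial_\epsilon\lambda_j=-\lambda_j(f\varphi_j,\varphi_j)
+\bigl((1+\epsilon f)\psi\varphi_j,\varphi_j\bigr).
\]
This is $O(1+|\lambda_j|)$, locally uniformly in $\epsilon$, so
$\sum_je^{-t\lambda_j^2}$ may be differentiated term by term:
\begin{equation}\label{var}
\partial_\epsilon\Tr_{L^2}e^{-tP_\epsilon^2}
=2t\Tr_{L^2}\bigl(fP_\epsilon^2e^{-tP_\epsilon^2}\bigr)
-2t\Tr_{L^2}\bigl((1+\epsilon f)\psi P_\epsilon
e^{-tP_\epsilon^2}\bigr).
\end{equation}
By (F2), the right side has an expansion that is locally uniform in
$\epsilon$. Integration in $\epsilon$ shows that its coefficient of
$t^{1-m/2}$ is $\partial_\epsilon a_2$. At $\epsilon=0$ the first term
equals $-2t\,\partial_t\Tr_{L^2}(fe^{-tP_0^2})$. Since it has an
expansion, that expansion is obtained by differentiating \eqref{T1}. The
second term is given by \eqref{T2}. Reading off the coefficient of
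$t^{1-m/2}$ proves the lemma.
\end{proof}

\begin{lemma}\label{local}
We have $\Delta=-(m-1)\bigl(c_2+\frac16\bigr)f_1d+\Tr_V(\psi_0C)$.
\end{lemma}

\begin{proof}
We work modulo $\epsilon^2$. The metric has
$\tau=-2(m-1)\epsilon f''$, and $L_{aa}=-(m-1)\epsilon f_1$ at $r=0$.
The potential adds
$\epsilon(\gamma_j\psi+\psi\gamma_j)\partial_j+\epsilon\gamma_m\psi'$ to
the squared operator. It therefore adds
$-\frac\epsilon2(\gamma_j\psi+\psi\gamma_j)$ to $\hat\nabla_j$, and the
traceless matrix $\frac\epsilon2[\psi',\gamma_m]$ to $E$. By (F2) and
(F3), the interior part of $(4\pi)^{m/2}a_2$ is
\[
d\int_0^3\Bigl(\frac\tau6-\frac\tau4\Bigr)dr
=-\frac{m-1}6\,\epsilon f_1d .
\]
By Lemma \ref{form}, the end $r=0$ contributes
$-(m-1)c_2\,\epsilon f_1d+\epsilon\Tr_V(\psi_0C)$. The end $r=3$
contributes nothing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{form} and \ref{traces} give the general form and the values
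of $c_1$ and $c_7$. In Lemmas \ref{spectral} and \ref{local} the number
$f_1$ is arbitrary, and the Hermitian matrices $\psi_0$ span all
matrices over $\mathbb C$. Hence
\begin{equation}\label{result}
c_2=-\frac16-\frac{m-2}{m-1}\,c_7,\qquad
C=\gamma_m\chi-\kappa(1+\chi).
\end{equation}
The first equation gives the stated $c_2$. By \eqref{chi},
\[
\chi=\frac{\sinh\theta\;\gt-\gt\gamma_m}{\cosh\theta},\qquad
\gamma_m\chi=-\frac{\gt+\sinh\theta\;\gt\gamma_m}{\cosh\theta},
\]
so the second gives the stated $c_3,c_4,c_5,c_6$.
\end{proof}

\begin{remark}\label{sign}
Pfaff's transformation gives
\[
\kappa=(m-1)\sinh\theta\,\cosh^{m-1}\theta\;
{}_2F_1\bigl(\tfrac12,\tfrac{m+1}2;\tfrac32;-\sinh^2\theta\bigr).
\]
In \cite[Section 3]{EGK} the multipliers $c_3,c_5,c_6$ are given as
$-2d_4,-2d_2,-2d_1$, with the $d_i$ listed at the end of that section.
By the formula above, these are the negatives of our values.

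Suppose now that $\gamma_m$ is read as $\gamma(-e_m)$, both in
\eqref{bc} and in $C$. Apply Theorem \ref{main} to
$-P=(-\gamma_j)\nabla_j-\psi$. This operator has the same square and the
same $\gt$ as $P$, its inward Clifford matrix is $\gamma(-e_m)$, and its
potential is $-\psi$. We obtain \eqref{a1} and \eqref{a2} with exactly
the seven multipliers printed in \cite{EGK}.
\end{remark}

\begin{remark}\label{check}
The sign for the inward normal can be tested at $\theta=0$. On the slab
take $P=P_0+\mu\gt$ with $\mu$ constant. Then $P^2=P_0^2+\mu^2$ and
$\gt=-\gamma_m\chi$. By \eqref{P0}, the condition $\BB$ is of mixed
type, with Robin part $(\partial_r+S)\Pi\varphi=0$ and $S=-\mu\Pi$. For
mixed conditions the boundary integrand of $(4\pi)^{m/2}a_2(1)$ is
$\frac16\Tr_V(2L_{aa}+12S)$ \cite{BG90}, which here equals $-\mu d$. In
\eqref{a2} it equals $c_5\mu d$. Thus $c_5=-1$ at $\theta=0$, as in
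Theorem \ref{main}, whereas the printed value is $+1$.
\end{remark}

\section{Concluding remarks}

All the dependence of $a_1$ and $a_2$ on $\theta$ enters through the
involution $\chi$ and the averages \eqref{avg}. The four potential terms
are the components of the single matrix in \eqref{result}, so the
vanishing of $c_4$ needs no separate argument. The values of $a_1$ and
$a_2$ on the ball \cite{EK}, which were an input in \cite{EGK}, now
follow by setting $f=1$, $\psi=0$ and $L_{aa}=m-1$.

The multipliers are elementary functions. For $\theta\ne0$ the
substitution $\sinh u=v\sinh\theta$ gives
\[
F_k=\frac{\cosh^k\theta}{\sinh\theta}\int_0^\theta\cosh^{1-k}u\,du .
\]
Thus $F_1=\theta\coth\theta$ and $\kappa=\sinh\theta$ when $m=2$, while
$F_3=\cosh^2\theta$ and $\kappa=3\sinh\theta+2\sinh^3\theta$ when $m=4$.
The coefficient $a_3$ contains terms quadratic in $L$ and $\psi$, which
a first variation of the flat problem does not determine.

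\end{document}
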